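\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\conf}{\operatorname{conf}}
\newcommand{\cell}{\operatorname{cell}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\Ass}{\operatorname{Ass}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\bH}{\overline{\mathcal{H}}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\blk}[1]{\langle #1\rangle}

\title{Integral and Higher Order Representation Stability\\ for Disks in a Strip}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

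\begin{abstract}
We study the ordered configuration space of unit-diameter disks in an infinite strip of width $w$.
We give a finite presentation of its integral homology as a twisted algebra, and deduce that each integral homology group is a finitely generated FI$_c$-module.
For $w\ge3$ this was known only over $\Q$, and it was expected to fail over $\Z$.
We also extend rational higher order representation stability from the orders $d\le (w+1)/3$ to all orders $d\le w/2$.
We show that this range cannot be enlarged, and we find the least possible number of stabilization maps.
Over $\Z$, the higher order results hold up to a finite filtration.
\end{abstract}

\section{Introduction}

Let $F_n(X)$ be the space of ordered $n$-tuples of distinct points in a connected non-compact finite type manifold $X$ of dimension at least $2$.
The homology groups of $F_n(X)$ typically grow with $n$, but they do so in a controlled way.
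By work of Church--Ellenberg--Farb \cite{CEF} and Miller--Wilson \cite{MW}, the group $H_k(F_n(X))$ is spanned, for $n>2k$, by classes obtained by adding a point at infinity.
This is \emph{first-order representation stability}.
Miller--Wilson also found a \emph{second-order} pattern among the rational generators, in which one adds a pair of orbiting points.

When points are replaced by disks, there may be many inequivalent places to add a new one.
Fix an integer $w\ge2$, and let $\conf(n,w)$ be the space of configurations of $n$ disjoint labeled open disks of diameter $1$ in $\mathbb R\times[0,w]$.
Alpert--Kahle--MacPherson \cite{AKM} showed that its $k$th Betti number is exponential in $n$ once $k\ge w-1$.
The appropriate structure is therefore an FI$_c$-module, which has $c$ commuting ways of adding a disk.
Alpert \cite{A} constructed a finitely generated FI$_{k+1}$-module structure on $H_k(\conf(\bullet,2);\Z)$.

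Placing configurations side by side gives a \emph{concatenation product} $a|a'$, which makes $H_*(\conf(\bullet,w))$ a twisted algebra.
Alpert--Manin \cite{AM} proved that this algebra is generated over $\Z$ by classes called \emph{wheels} and \emph{filters}, and they gave a presentation for $w=2$.
Wawrykow \cite{W} averaged the filters and obtained, for every $w$ but with rational coefficients, a finite presentation, first-order stability, and stability of each order $d\le(w+1)/3$.
We strengthen all three of these results.

\begin{thm}\label{thm:pres}
The twisted algebra $H_*(\conf(\bullet,w);\Z)$ is finitely presented, with generators on at most $3w/2$ disks and relations on at most $2w$ disks.
\end{thm}

The stabilization maps of \cite{A,W} locate the new disk by counting \emph{barriers}, the factors of a product that it is not allowed to pass.
Alpert--Manin gave an example in width $3$ in which this count is ambiguous over $\Z$ \cite[Proposition 8.6]{AM}.
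On this basis they suggested that there is no natural integral FI$_c$-module structure for $w\ge3$; see also \cite[Section 1]{W}.
We show that there is one.
The idea is to locate the new disk by homological degree, which is never ambiguous.

\begin{thm}\label{thm:first}
Let $k\ge0$ and $b=\lfloor k/(w-1)\rfloor$.
Then $H_k(\conf(\bullet,w);\Z)$ is a finitely generated FI$_{b+1}$-module, generated in degree at most $2k$ if $w\ge3$ and at most $3k$ if $w=2$.
The maps $X_0,\dots,X_b$ that add a disk $x$ satisfy
\[
X_j(a|a')=a|x|a'\qquad\text{whenever }\Big\lfloor\frac{\deg a}{w-1}\Big\rfloor=j.
\]
\end{thm}

Since the homology is free abelian, the same holds over every commutative ring.

Stability of order $d$ concerns adding a \emph{wheel of size $d$}, that is, a class in $H_{d-1}(\conf(d,w))$, where $d\le w$.
An \emph{$\cL_d(c)$-module} has $c$ graded-commuting ways of adding such a wheel; see Definition \ref{def:module}.
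For a commutative ring $R$, let $\cW^d(R)$ be the quotient of $H_*(\conf(\bullet,w);R)$ by the two-sided ideal generated by the wheels of size less than $d$.
Let $\cW^d_i(n;R)$ be its part on $n$ disks in homological degree $\frac{(d-1)n+i}{d}$.
Thus $\cW^1_i$ is the $i$th homology.
In the range treated in \cite{W}, the sequences $\cW^d_i(\bullet;\Q)$ are the ones studied there; see \cite[Section 4.3]{W}.

\begin{thm}\label{thm:higher}
Let $1\le d\le w/2$ and $i\ge0$, and put
\[
b=\Big\lfloor\frac{i}{w+1-2d}\Big\rfloor,\qquad
\delta=\begin{cases}(d+1)i&\text{if }w>2d,\\(2d+1)i&\text{if }w=2d.\end{cases}
\]
\begin{enumerate}
\item If $w!$ is invertible in $R$, then $\cW^d_i(\bullet;R)$ is a finitely generated $\cL_d(b+1)$-module, generated in degree at most $\delta$.
Its module of generators is the part of $\cW^{d+1}(R)$ in the same bidegrees.
\item For every $R$, the sequence $\cW^d_i(\bullet;R)$ has a filtration by subrepresentations, with at most $b(w-1)+1$ steps, whose quotients are finitely generated $\cL_d(b+1)$-modules generated in degree at most $\delta$.
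\end{enumerate}
\end{thm}

By the last sentence of part 1, $\cW^d(\Q)$ arises from homology by passing to generators $d-1$ times, as higher order stability requires.
Theorem 1.3 of \cite{W} treats $R=\Q$ and $d\le(w+1)/3$, with $\lfloor di/(w-d)\rfloor$ in place of $b$.
Since $d(w+1-2d)-(w-d)=(d-1)(w-2d)$, our value is never larger, and it grows more slowly with $i$ when $1<d<w/2$.
The case $w=2d$ occurs in that range only for $w=2$, where $\delta$ agrees with the bound $3k$ of \cite[Theorem 1.2]{W}.
Our next theorem says that the range of $d$ and both constants are sharp.

\begin{thm}\label{thm:sharp}
Let $R$ be a nonzero commutative ring.
\begin{enumerate}
\item For $d,i,b$ as in Theorem \ref{thm:higher}, the sequence $\cW^d_i(\bullet;R)$ admits no structure of a finitely generated $\cL_d(b)$-module.
\item The module of Theorem \ref{thm:higher}(1) is not generated in degree less than $\delta$.
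\item If $w/2<d\le w$, then $\cW^d_0(\bullet;R)$ admits no structure of a finitely generated $\cL_d(c)$-module, for any $c$.
\end{enumerate}
\end{thm}

For $d=1$, part 1 also follows from the growth rates in \cite{AKM}.

One would like to remove the filtration from Theorem \ref{thm:higher}(2).
Theorem \ref{thm:first} does so for $d=1$.
In general it cannot be done with the same insertion maps: Proposition \ref{prop:obstruction} shows that for $w=6$ and $d=3$, no equivariant integral map inserts a wheel between two barriers.
We do not know whether $\cW^d_i(\bullet;\Z)$ carries some other finitely generated module structure when $d\ge2$.

\subsection*{Outline}
In Section \ref{sec:cell} we rewrite the cellular chains of $\conf(n,w)$ in a form with fewer signs.
In Section \ref{sec:hom} we prove Theorem \ref{thm:pres} and compare the homology with a simpler algebra in which filters are symmetric.
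In Section \ref{sec:stab} we prove Theorems \ref{thm:first}, \ref{thm:higher} and \ref{thm:sharp}, and we give the integral obstruction.

\section{$\cell(n,w)$ and Its Chains}\label{sec:cell}

In this section we recall the cellular model for $\conf(n,w)$ and twist it by the sign representation.
We allow any finite set $S$ of labels.

\begin{defn}
An \emph{FB-module} is a functor from finite sets and bijections to abelian groups, or to $R$-modules.
A \emph{twisted algebra} is an FB-module $A$ with natural, associative, unital products $A(S)\otimes A(S')\to A(S\sqcup S')$.
It is \emph{finitely presented} if it is the quotient of the free twisted algebra on finitely many generators by a finitely generated ideal.
\end{defn}

Factors in a product always have disjoint labels.
The cells of the complex $\cell(S,w)$ are the symbols $u_1|\cdots|u_r$, where the \emph{blocks} $u_j$ are nonempty words of length at most $w$ that together use each element of $S$ once.
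Such a cell has dimension $|S|-r$.
There is a homotopy equivalence $\conf(S,w)\simeq\cell(S,w)$ that respects relabeling and concatenation; see \cite[Theorem 3.1]{AKM} and \cite[Section 2]{AM}.
With the orientations of \cite{AM}, the cellular boundary of a block is
\[
\partial u=\sum(-1)^{|u'|}\operatorname{sgn}(u\to u'u'')\;u'|u'',
\]
summed over all ordered pairs $(u',u'')$ of nonempty complementary subwords of $u$.
It extends by the rule $\partial(f|g)=\partial f|g+(-1)^{\dim f}f|\partial g$.

\begin{defn}
Let $\Ass(D)$ be the free abelian group on the words that use each element of $D$ once.
Let $\Omega$ be the free twisted algebra on symbols $\blk u$, linear in $u\in\Ass(D)$, for $1\le|D|\le w$.
For a monomial $a$, write $n(a)$ for its number of labels and $r(a)$ for its number of blocks.
Define a differential by
\[
\partial\blk u=\sum\blk{u'}\blk{u''},\qquad \partial(aa')=(\partial a)a'+(-1)^{r(a)}a\,\partial a',
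\]
where $u$ is a word and the sum is as above.
Let $\cH$ be the homology of $\Omega$, and let $\cH^r$ be its part with $r$ blocks.
We write $[a,a']=aa'-(-1)^{r(a)r(a')}a'a$.
\end{defn}

This is a cobar construction.
Dobrinskaya \cite{D} gave the analogous description for complements of diagonal arrangements.
Let $\det(S)$ be the top exterior power of $\Z^S$.

\begin{lem}\label{lem:twist}
There are natural isomorphisms $H_k(\conf(S,w);\Z)\cong\det(S)\otimes\cH^{|S|-k}(S)$, under which
\[
(\eta\otimes a)\,|\,(\eta'\otimes a')=(-1)^{n(a)r(a')}(\eta\wedge\eta')\otimes aa'.
\]
\end{lem}

\begin{proof}
Send $u_1|\cdots|u_r$ to $(-1)^\epsilon\,\eta\otimes\blk{u_1}\cdots\blk{u_r}$.
Here $\eta$ is the wedge of the letters in the order written, and $\epsilon$ is the sum, over all bars, of the number of letters to the left of the bar.
Splitting $u_s$ into $u'|u''$ multiplies $\eta$ by $\operatorname{sgn}(u_s\to u'u'')$ and increases $\epsilon$ by $\sum_{j<s}|u_j|+|u'|$.
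The cellular sign of this face is $(-1)^{\sum_{j<s}(|u_j|-1)+|u'|}\operatorname{sgn}(u_s\to u'u'')$.
The product of these three signs is $(-1)^{s-1}$, which is the sign in $\Omega$.
So we have an isomorphism of complexes.
The product formula follows from $\epsilon(f|g)=\epsilon(f)+\epsilon(g)+n(f)r(g)$.
\end{proof}

This twist is invertible, and it preserves free algebras and homogeneous ideals.
We may therefore work with $\cH$.

\section{The Integral Homology of $\conf(n,w)$}\label{sec:hom}

In this section we describe wheels and filters in $\cH$, list three families of relations, and prove that these give a presentation.

\subsection{Wheels, Filters, and Their Relations}

Let $\Lie(D)\subseteq\Ass(D)$ be the span of the iterated brackets of letters, where $\{u,v\}=uv-vu$.
It is free of rank $(|D|-1)!$.
A \emph{wheel} is an element $V\in\Lie(D)$ with $1\le|D|\le w$, and its \emph{size} is $|V|=|D|$.

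Let $\bV=(V_1,\dots,V_m)$ be a tuple of wheels with disjoint labels.
We always write $n_j=|V_j|$ and $N=\sum n_j$.
For $J\subseteq\{1,\dots,m\}$, let $V_J$ be the product in $\Ass$ of the $V_j$ with $j\in J$, in order.
Lie elements are primitive for the coproduct that splits a word into complementary subwords.
Hence, if $N\le w$,
\begin{equation}\label{eq:bd}
\partial\blk{V_1\cdots V_m}=\sum_{\emptyset\ne J\subsetneq\{1,\dots,m\}}\blk{V_J}\blk{V_{J^c}}.
\end{equation}
In particular $\blk V$ is a cycle for each wheel $V$.
We denote its class in $\cH^1$ by $V$ as well.

\begin{defn}
A tuple $\bV$ is \emph{$s$-admissible} if deleting any $s$ of its entries leaves total size at most $w$.
If $\bV$ is $1$-admissible and $m\ge2$, the \emph{filter} $F(\bV)\in\cH^2$ is the class of the right side of \eqref{eq:bd}.
We write $\bV_{\hat\jmath}$ for $\bV$ with its $j$th entry deleted.
\end{defn}

The chain in this definition lies in $\Omega$ by admissibility.
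It is a cycle because it becomes a boundary in a wider strip.
Note that $F(V_1,V_2)=[V_1,V_2]$.
We will often use the following observation.
\begin{equation}\label{eq:adjoin}
\text{If $\bV$ is $1$-admissible and $|v|\le n_j$ for all $j$, then $(v,\bV)$ is $2$-admissible.}
\end{equation}

\begin{prop}\label{prop:rel}
The following relations hold in $\cH$.
\begin{enumerate}
\item[(R1)] If $m\ge2$ and $N\le w$, then $F(\bV)=0$.
\item[(R2)] If $m\ge3$ and $\bV$ is $1$-admissible, then
\[
F(\dots,V_p,V_{p+1},\dots)-F(\dots,V_{p+1},V_p,\dots)=F(\dots,\{V_p,V_{p+1}\},\dots).
\]
\item[(R3)] If $m\ge4$ and $\bV$ is $2$-admissible, then $\sum_k[V_k,F(\bV_{\hat k})]=0$.
\end{enumerate}
\end{prop}

\begin{proof}
Relation (R1) is \eqref{eq:bd}.
On the left side of (R2), the terms in which $J$ separates $p$ from $p+1$ cancel, and the other terms give the right side.
For (R3), apply $\partial$ to \eqref{eq:bd} in a wider strip.
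The terms with $|J|=1$ or $|J^c|=1$ contribute $-\sum_k[V_k,F(\bV_{\hat k})]$.
Every other term $\blk{V_J}\blk{V_{J^c}}$ lies in $\Omega$ by $2$-admissibility, so it contributes a boundary.
\end{proof}

Relation (R3) and its proof are from \cite[Section 3.4]{W}.
It is a higher Jacobi identity, of a kind also known for polyhedral products \cite{D,IK}.
Relation (R2) takes the place of the averaging in \cite{W}.

\subsection{A Presentation}

Let $A$ be the twisted algebra generated by symbols $V$, linear in the wheel $V$, and symbols $F(\bV)$, multilinear in a $1$-admissible tuple with $m\ge3$, subject to (R1)--(R3).
Here $F(V_1,V_2)$ abbreviates $[V_1,V_2]$.
A \emph{monomial} is a product of these generators.

\begin{thm}\label{thm:A}
The natural map $A\to\cH$ is an isomorphism, and each $\cH(S)$ is free abelian.
\end{thm}

The freeness, and the decomposition \eqref{eq:dec} below into weighted permutohedra, are due to Alpert--Manin \cite{AM}.
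We reprove them in the form we need.

\begin{proof}
Fix $S$.
Choose a basis of $\Lie(D)$ for each $D\subseteq S$ with $1\le|D|\le w$, and call its elements \emph{basic wheels}.
Order all basic wheels totally, with smaller sizes first.
A \emph{wheel partition} of a set is a collection $T$ of basic wheels whose label sets partition it.
Call a collection of wheels \emph{light} if its total size is at most $w$.

By the Poincar\'e--Birkhoff--Witt theorem for the free Lie ring \cite[Chapter 0]{R}, the increasing products $V_B$, for $B$ a wheel partition of $D$, form a basis of $\Ass(D)$.
By \eqref{eq:bd} we get a direct sum of complexes
\begin{equation}\label{eq:dec}
\Omega(S)=\bigoplus_T P(T)
\end{equation}
over the wheel partitions of $S$.
Here $P(T)$ has basis $\blk{V_{B_1}}\cdots\blk{V_{B_r}}$, indexed by the ordered partitions of $T$ into nonempty light subsets.

Let $A(T)\subseteq A$ be spanned by the monomials that use each member of $T$ once, as a factor or as an entry of a filter, and in which the entries of each filter increase.
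Multilinearity, (R2), and induction on the number of entries give $A(S)=\sum_TA(T)$.
It suffices to prove that $A(T)\to H(P(T))$ is an isomorphism of free abelian groups.
We induct on $|T|$; the empty case is trivial.

Let $v$ be the least member of $T$, and let $T_0=T\setminus\{v\}$.
Call $B\subseteq T_0$ \emph{critical} if $B$ is light and $B\cup\{v\}$ is not.
Then $(v,B)$ is $1$-admissible, because $v$ has the smallest size.
Define a chain map
\[
\Psi:P(T_0)\oplus\bigoplus_{\substack{T_0=T'\sqcup B\sqcup T''\\ B\text{ critical}}}P(T')\otimes P(T'')\longrightarrow P(T)
\]
by $a\mapsto a\blk v$ and $a'\otimes a''\mapsto a'F(v,B)a''$, using the cycle that defines the filter.

We claim that $\Psi$ is a quasi-isomorphism.
Let $Q\subseteq P(T)$ be the subgroup spanned by the basis elements in which $v$ is not alone in its block.
For a basis element $\beta=\blk{V_{B_1}}\cdots\blk{V_{B_r}}$ of $P(T_0)$ and $0\le s\le r$, let $\beta_s$ be obtained by inserting $\blk v$ after the first $s$ blocks.
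The $\beta_s$ form a basis of $P(T)/Q$.
Now consider the pairs $(\beta,s)$ with $1\le s\le r$.
\begin{itemize}
\item The pairs with $B_s$ not critical index the basis of $Q$, by adding $v$ to $B_s$.
The boundary of this basis element is $\pm(\beta_{s-1}+\beta_s)$ modulo $Q$.
\item The pairs with $B_s$ critical index the basis of the summands $P(T')\otimes P(T'')$.
The image of this basis element under $\Psi$ is $\beta_{s-1}+\beta_s$ modulo $Q$.
\end{itemize}
Also $\Psi(\beta)=\beta_r$.
The elements $\beta_{s-1}+\beta_s$ and $\beta_r$ form another basis of $P(T)/Q$.
Hence $\Psi$ and $\partial|_Q$ are injective, and $P(T)=\operatorname{im}\Psi\oplus(Q\oplus\partial Q)$.
The last summand is an acyclic subcomplex, which proves the claim.

The same formulas define a map
\[
\Psi_A:A(T_0)\oplus\bigoplus A(T')\otimes A(T'')\longrightarrow A(T).
\]
By induction, the K\"unneth theorem and the claim, its composite with $A(T)\to H(P(T))$ is an isomorphism of free abelian groups.
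It remains to show that $\Psi_A$ is onto.

A product in which $v$ is an entry of a filter, possibly one with two entries, is zero by (R1) or lies in the image.
So does a monomial whose last factor is $v$.
Otherwise $v$ is followed by a wheel $u$ or by a filter $F(B)$.
By \eqref{eq:adjoin} and (R3),
\[
vu=-uv+F(v,u),\qquad vF(B)=F(B)v-\sum_{u\in B}[u,F(v,B\setminus\{u\})].
\]
Thus, modulo the image of $\Psi_A$, the factor $v$ can be moved to the right until it is last.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pres}]
Averaging over the deleted entries shows that an $s$-admissible tuple has $N\le mw/(m-s)$.
So the generators of $A$, and the relations (R1) and (R2), involve at most $3w/2$ labels, and (R3) involves at most $2w$.
By multilinearity, finitely many generators and relations suffice.
Now apply Theorem \ref{thm:A} and Lemma \ref{lem:twist}.
\end{proof}

\subsection{Symmetric Filters}

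Let $\bH$ be the twisted algebra presented like $A$, but with (R2) replaced by the requirement that $F(\bV)$ be symmetric in its entries.
For a monomial, let $q$ be the sum of $m-2$ over its filter factors.
Then $\bH$ is graded by $q$, while $\cH$ has the increasing filtration by the spans of the monomials with bounded $q$.
Let $I_d\subseteq\cH$ and $\bar I_d\subseteq\bH$ be the ideals generated by the wheels of size less than $d$.

\begin{prop}\label{prop:split}
Let $R$ be a commutative ring and $1\le d\le w$.
\begin{enumerate}
\item There is an isomorphism of twisted algebras $\gr\big((\cH/I_d)\otimes R\big)\cong(\bH/\bar I_d)\otimes R$.
\item If $w!$ is invertible in $R$, there is an isomorphism of twisted algebras $\bH\otimes R\cong\cH\otimes R$ that fixes every wheel and preserves $r$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\overline\Omega$ be the free twisted algebra on formal blocks $\blk{V_1\cdots V_m}$ of total size at most $w$, multilinear and symmetric in the wheels $V_j$.
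Give it the differential \eqref{eq:bd}.
It decomposes into the same complexes $P(T)$, and the proofs of Proposition \ref{prop:rel} and Theorem \ref{thm:A} show that its homology is $\bH$.

For part 1, relation (R2) becomes symmetry in $\gr\cH$, so there is a natural map $\bH\to\gr\cH$.
A monomial of $A(T)$ with $r$ blocks has $q=|T|-r$.
Rewriting a monomial in terms of the $A(T)$ does not increase $q$.
So the filtration on $\cH^r(S)$ is the filtration of $\bigoplus_TH^r(P(T))$ by $|T|$, and the natural map is the identity on each $H(P(T))$.
Rewriting also preserves the presence of a factor that is a wheel of size less than $d$.
Hence $I_d(S)$ and $\bar I_d(S)$ are direct sums of the same subgroups of the $H(P(T))$.
This identifies the quotients, also after tensoring with $R$.

For part 2, send a formal block to $\frac1{m!}\sum_{\sigma\in S_m}\blk{V_{\sigma(1)}\cdots V_{\sigma(m)}}$; note that $m\le w$.
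This map is natural and commutes with \eqref{eq:bd}.
It is unitriangular in the Poincar\'e--Birkhoff--Witt basis, so it gives an isomorphism $\overline\Omega\otimes R\cong\Omega\otimes R$.
Both homologies are free abelian, and the result follows.
\end{proof}

Part 2 is a chain-level form of the passage from filters to averaged-filters in \cite{W}.

\section{Representation Stability}\label{sec:stab}

In this section we construct the stabilization maps, first for single disks over $\Z$ and then for larger wheels.
We end with the limits of these results.

\subsection{Stabilization Maps}

\begin{defn}\label{def:module}
Let $1\le d\le w$ and $c\ge0$.
An \emph{$\cL_d(c)$-module} is an FB-module $M$ together with maps
\[
X_j^\xi:M(S)\to M(D\sqcup S),\qquad 0\le j<c,\quad |D|=d,\quad \xi\in H_{d-1}(\conf(D,w)),
\]
that are linear in $\xi$, natural in $D$ and $S$, and satisfy $X_j^\xi X_{j'}^{\xi'}=(-1)^{d-1}X_{j'}^{\xi'}X_j^\xi$.
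Its \emph{module of generators} is the quotient of $M$ by the images of these maps.
We say that $M$ is \emph{generated in degree at most $\delta$} if this quotient vanishes for $|S|>\delta$.
If in addition each $M(S)$ is finitely generated, then $M$ is \emph{finitely generated}.
\end{defn}

These are the modules over the twisted (skew-)commutative algebra $\cL^w_d(c)$ of \cite{W}.
An $\cL_1(c)$-module is the same as an FI$_c$-module.

By Theorem \ref{thm:A}, $\cH^1(D)=\Lie(D)$.
Suppose that we have natural operators $X_j^W$ on a quotient of $\cH$ or $\bH$, linear in a wheel $W$ of size $d$, which add the labels of $W$, raise $r$ by one, and \emph{anticommute} with one another.
Then
\begin{equation}\label{eq:untwist}
X_j^{\omega\otimes W}(\eta\otimes a)=(-1)^{dr(a)}(\omega\wedge\eta)\otimes X_j^Wa
\end{equation}
satisfies Definition \ref{def:module}, because $\omega\wedge\omega'=(-1)^d\omega'\wedge\omega$.
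By Lemma \ref{lem:twist}, the formula $X^W_j(aa')=(-1)^{r(a)}aWa'$ turns into insertion of the wheel in the concatenation product, with sign $(-1)^{(d-1)\deg a}$.
So it suffices to construct anticommuting operators.

For a fixed order $d$, define the \emph{excess} $e$ and the number $\ell$ by
\[
e(a)=n(a)-d\,r(a),\qquad \ell=w+1-2d.
\]
The sequence $\cW^d_i$ corresponds to the part of $\cH/I_d$ of excess $i$.
A wheel $V$ has excess $|V|-d$.
A filter has excess $N-2d$, which is at least $\ell$ if the filter is nonzero.

\subsection{First-Order Representation Stability over $\Z$}

In this subsection $d=1$.
Thus $e$ is the homological degree and $\ell=w-1$.
We regard a label $x$ as a wheel of size one.
The main step is to truncate the commutator with $x$, keeping only the part that acts beyond a given homological degree $t$.

\begin{prop}\label{prop:theta}
For $t\in\Z$ there are natural maps $\theta_t=\theta_t^x:\cH(S)\to\cH(\{x\}\sqcup S)$, raising $r$ by one and preserving $e$, with the following properties.
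\begin{enumerate}
\item[(a)] $\theta_t(aa')=\theta_t(a)a'+(-1)^{r(a)}a\,\theta_{t-e(a)}(a')$.
\item[(b)] If $t\le0$, then $\theta_ta=[x,a]$.
\item[(c)] If $t>0$, then $\theta_tV=0$ for every wheel $V$, and
\[
\theta_tF(\bV)=-\sum_{j:\,e(V_j)\ge t}V_j\,F(x,\bV_{\hat\jmath}).
\]
\item[(d)] If $t>e(a)-\ell$, then $\theta_ta=0$.
\end{enumerate}
\end{prop}

\begin{proof}
By \eqref{eq:adjoin}, each tuple $(x,\bV_{\hat\jmath})$ in (c) is $1$-admissible.
Define $\theta_t$ on the generators of $A$ by (b) and (c), and extend it by (a) to a map from the free algebra to $\cH$.
All generators have $e\ge0$, so (b) holds on the free algebra.
For $m=2$, the formula in (c) follows from (a) and (b).

By (a) and Theorem \ref{thm:A}, the maps descend to $\cH$ if they all annihilate the defining relations.
This is clear for $t\le0$, so let $t>0$.

In (R1), each filter $F(x,\bV_{\hat\jmath})$ has size at most $N\le w$, so it vanishes.

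In (R2), the terms of (c) with $j\ne p,p+1$ cancel by (R2) for $(x,\bV_{\hat\jmath})$.
The terms that extract $V_p$ or $V_{p+1}$ from the two filters on the left cancel each other.
The remaining term extracts $\{V_p,V_{p+1}\}$.
It contains a filter of size $N-n_p-n_{p+1}+1\le w$, so it vanishes.

For (R3), put $e_j=e(V_j)$ and $F_k=F(\bV_{\hat k})$.
Let $G_{kj}=G_{jk}$ be the filter on $x$ followed by the entries other than $V_k$ and $V_j$.
By \eqref{eq:adjoin} and (R3), we have $[x,F_k]=-\sum_{j\ne k}[V_j,G_{kj}]$.
Writing $\chi$ for the indicator of a condition, we get, for every integer $s$,
\[
\theta_sF_k=\sum_{j\ne k}\Big(-\chi(e_j\ge s)\,V_jG_{kj}+\chi(s\le0)\,G_{kj}V_j\Big).
\]
Since $m\ge4$, any two entries have total size at most $w$.
So the $V_k$ anticommute with each other and with $x$, and $\theta_sV_k=0$ for all $s$.
Therefore
\[
\theta_t\sum_k[V_k,F_k]
=\sum_{k\ne j}\Big(\chi(e_k+e_j\ge t)\,V_kV_jG_{kj}-\chi(e_k\ge t)\,V_kG_{kj}V_j+\chi(e_j\ge t)\,V_jG_{kj}V_k\Big).
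\]
The first terms cancel in pairs.
The second and third terms cancel after exchanging $j$ and $k$.

By (a), it is enough to check (d) on generators.
If $\theta_tV\ne0$, then $t\le0$ and $|V|=w$, so $e(V)=\ell$.
A nonzero filter has $e(F(\bV))-\ell=N-w-1\ge0$.
The factor $F(x,\bV_{\hat\jmath})$ in (c) vanishes unless $N-n_j=w$, and then $e(V_j)=N-w-1$.
So the sum in (c) vanishes for $t>N-w-1$.
\end{proof}

\begin{prop}\label{prop:anti}
For distinct labels $x,y$ and all $t,u\in\Z$, we have $\theta^x_t\theta^y_u+\theta^y_u\theta^x_t=0$.
\end{prop}

\begin{proof}
Call this operator $E_{t,u}$.
By property (a),
\[
E_{t,u}(aa')=E_{t,u}(a)a'+aE_{t-e(a),\,u-e(a)}(a'),
\]
so it suffices to evaluate all $E_{t,u}$ on generators.
We have $[x,y]=0$ because $w\ge2$, and so $\theta^y_ux=0$ for all $u$.
Hence $\theta_u^y[x,a]=-[x,\theta^y_ua]$.
This settles the case $t\le0$, and by symmetry the case $u\le0$.

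Let $t,u>0$.
Both operators annihilate wheels, so consider a filter $F(\bV)$ with $m\ge3$ and $N>w$.
If $t$ or $u$ exceeds $N-w-1$, both composites vanish by (d).
Otherwise $N-w\ge2$, so every entry has size at least $2$.
Only the indices $j$ with $n_j=N-w$ contribute to (c), and these have $e(V_j)\ge t,u$.
By (a), (b) and (c),
\[
E_{t,u}F(\bV)=\sum_{j:\,n_j=N-w}V_j\Big([x,F(y,\bV_{\hat\jmath})]+[y,F(x,\bV_{\hat\jmath})]\Big).
\]
The tuple $(x,y,\bV_{\hat\jmath})$ has total size $w+2$, so it is $2$-admissible.
In its relation (R3), deleting an entry $V_k$ leaves total size at most $w$, so the corresponding term vanishes by (R1).
What remains of that relation is the expression in parentheses, which is therefore zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:first}]
Define $Y^x_ta=(-1)^{r(a)}ax+\theta^x_ta$.
Since $\theta^x_sy=0$ for all $s$,
\[
Y_t^xY_u^ya=-ayx+(-1)^{r(a)}\big(\theta^x_t(a)y-\theta^y_u(a)x\big)+\theta^x_t\theta^y_ua.
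\]
By Proposition \ref{prop:anti} and $xy=-yx$, these operators anticommute.
So, through \eqref{eq:untwist}, the operators $X_j=Y_{j\ell}$ for $0\le j\le b$ make the $k$th homology an FI$_{b+1}$-module.

Suppose that $j=\lfloor e(a)/\ell\rfloor$, so that $e(a)-\ell<j\ell\le e(a)$.
Properties (a), (b) and (d) give $\theta_{j\ell}(aa')=(-1)^{r(a)}a[x,a']$.
Hence
\[
X_j(aa')=(-1)^{r(a)}axa'.
\]
This is the insertion formula in the theorem.
It shows that every monomial of degree $k$ with a factor of size one lies in the image of one of $X_0,\dots,X_b$.

A wheel of size at least $2$ satisfies $n\le2e$.
A nonzero filter has $n\ge w+1$ and $e=n-2$, so it satisfies $n\le2e$ if $w\ge3$, and $n\le3e$ if $w=2$.
Thus a nonzero monomial of degree $k$ with no factor of size one has at most $2k$ labels, or at most $3k$ if $w=2$.
\end{proof}

\subsection{Higher Order Stability}

Now let $1\le d\le w/2$, so that $\ell\ge1$.
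The algebra $\bH/\bar I_d$ is generated by the wheels of size at least $d$ and the symmetric filters with $m\ge3$ and $N>w$.
Its defining relations are
\begin{enumerate}
\item[(Q1)] $[V,V']=0$ if $|V|+|V'|\le w$;
\item[(Q2)] $\sum_{k:\,n_k\ge d}[V_k,F(\bV_{\hat k})]=0$ if $m\ge4$ and $\bV$ is $2$-admissible.
\end{enumerate}
In (Q2), filters of size at most $w$ are read as zero.

We count barriers, following \cite{A,W}.
In \cite{W} every filter is a barrier, and the count can fail to be preserved once $d>(w+1)/3$.
In the quotient by $\bar I_d$, however, the filters responsible for this failure commute with wheels of size $d$.
We therefore do not count them.

\begin{defn}
A wheel is \emph{passable} if its size is at most $w-d$.
A filter is \emph{passable} if all of its entries have size less than $d$, and adjoining a wheel of size $d$ gives a $2$-admissible tuple.
A generator of $\bH/\bar I_d$ that is not passable is a \emph{barrier}.
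\end{defn}

These conditions depend only on sizes.
A wheel $W$ of size $d$ is passable, and $[W,z]=0$ for every passable generator $z$, by (Q1) and (Q2).

\begin{lem}\label{lem:homog}
In each relation (Q1) or (Q2), all monomials have the same number of barriers, and this number is $0$ or $1$.
\end{lem}

\begin{proof}
In (Q1) both wheels have size at least $d$, so both are passable.

In (Q2), there is nothing to prove if no entry has size at least $d$.
Suppose that exactly one entry $V_k$ does.
The relation is then $[V_k,F(\bV_{\hat k})]=0$.
Replacing $V_k$ by a wheel of size $d$ preserves $2$-admissibility, so the filter is passable.

Suppose that at least two entries have size at least $d$.
Any two entries have total size at most $w$, since $m\ge4$.
So every wheel that occurs as a factor is passable.
Every filter that occurs has an entry of size at least $d$, so it is a barrier.
Thus each monomial has exactly one barrier.
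\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:higher}]
We first work in $\bH/\bar I_d$.
Let $W$ be a wheel of size $d$, let $j\ge0$, and let $z$ be a monomial with $h$ barriers.
Write $z=z'z''$, where $z'$ has exactly $\min(j,h)$ barriers, and put
\[
X^W_jz=(-1)^{r(z')}z'Wz''.
\]
This does not depend on the choice of $z'$, because $[W,-]$ vanishes on passable generators.

Let $\rho$ be a defining relation, and let $a,a'$ be monomials.
By Lemma \ref{lem:homog}, the monomials of $a\rho a'$ can all be cut at the same place, outside $\rho$.
The result of the insertion is then a multiple of $\rho$.
So $X_j^W$ is well defined on $\bH/\bar I_d$.

For $j\le j'$, write $z=z_1z_2z_3$, with the two cuts chosen for $j$ and $j'$.
Since wheels of size $d$ are not barriers,
\[
X_j^WX_{j'}^{W'}z=(-1)^{r(z_2)}z_1Wz_2W'z_3=-X_{j'}^{W'}X_j^Wz.
\]
Thus the operators anticommute.
They are natural, and they preserve $e$ and $q$.

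Every generator has nonnegative excess.
Every barrier and every filter has excess at least $\ell$.
So a monomial of excess $i$ has at most $b=\lfloor i/\ell\rfloor$ barriers and at most $b$ filters.
It follows that in excess $i$, the images of $X_0,\dots,X_b$ span exactly the ideal generated by the wheels of size $d$.
The module of generators is therefore the part of $\bH/\bar I_{d+1}$ with $n-dr=i$.

This part is spanned by monomials in filters and in wheels of size at least $d+1$.
Such a wheel has $n/e\le d+1$, and a filter has $n/e\le(w+1)/(w+1-2d)$.
The second ratio is at most $d+1$ if $w\ge2d+1$, and it equals $2d+1$ if $w=2d$.
Hence the generators have at most $\delta$ labels.

Part 1 now follows from Proposition \ref{prop:split}(2).
A $1$-admissible tuple has $m\le w+1$, so $0\le q\le b(w-1)$ in excess $i$.
Part 2 follows from Proposition \ref{prop:split}(1), applied to each value of $q$.
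\end{proof}

\subsection{Sharpness}

The lower bounds come from two quotients of $\bH/\bar I_d$.
Both exist for every $1\le d\le w$.

First, set all wheels equal to zero.
Every monomial of (Q1) and (Q2) has a wheel as a factor, so the result is the free twisted algebra on the symmetric filters with $m\ge3$ and $N>w$.

Second, set all filters with $m\ge3$ equal to zero, and call the result $\mathcal G_d$.
It is generated by the wheels of size at least $d$, subject only to (Q1).
So $\mathcal G_d(S)$ is free abelian.
A basis is indexed by the orderings of wheel partitions of $S$ with all sizes at least $d$, up to interchanging adjacent wheels of total size at most $w$.
No sign ambiguity arises, since each interchange also changes the sign of the ordering.

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
For part 2, if $w>2d$, a product of $i$ basic wheels of size $d+1$ is a basis element of $\mathcal G_{d+1}$.
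If $w=2d$, a product of $i$ filters, each on $w+1$ single disks, is a basis element of the first quotient.
In both cases the product has excess $i$ and $\delta$ labels, and it is nonzero in $(\bH/\bar I_{d+1})\otimes R$.

For parts 1 and 3 we may pass to a residue field of $R$.
A set of $jd$ labels has
\[
g(j)=\frac{(jd)!}{d^j\,j!}
\]
wheel partitions into wheels of size $d$.
Let $M$ be a finitely generated $\cL_d(c)$-module.
Its generators in a fixed degree $n'$ span a subspace of $M(n)$ of dimension at most $\binom n{n'}\dim M(n')\,c^{j'}g(j')$, where $j'=(n-n')/d$.
The ratio $g(j+1)/g(j)$ is at least $1$ and is bounded by a polynomial in $j$.
So for each $n_0$ there is a polynomial $p$ such that
\begin{equation}\label{eq:growth}
\dim M(n_0+jd)\le p(j)\,c^j\,g(j)\qquad\text{for all large }j.
\end{equation}

For part 1, fix a product of $b$ basic wheels of size $w+1-d$, followed by $i-b\ell$ basic wheels of size $d+1$.
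It has excess $i$; let $n_0$ be its number of labels.
Choose a wheel partition of $jd$ further labels into wheels of size $d$.
Place each of these wheels in one of the $b+1$ regions cut out by the first $b$ wheels.
A wheel of size $d$ cannot be interchanged with one of size $w+1-d$, so different choices give different basis elements of $\mathcal G_d$.
By Proposition \ref{prop:split}(1),
\[
\dim\cW^d_i(n_0+jd)\ge(b+1)^jg(j).
\]
This contradicts \eqref{eq:growth} for $c=b$.

For part 3, no two wheels of size $d$ can be interchanged.
So $\dim\cW^d_0(jd)\ge j!\,g(j)$, which contradicts \eqref{eq:growth} for every $c$.
\end{proof}

\subsection{An Obstruction over $\Z$}

Let $w=6$ and $d=3$.
Wheels of size $4$ are barriers, and the operator $X_1^W$ above sends a product $VV'$ of two of them to $-VWV'$.
We show that this rule has no equivariant extension to $\cH/I_3$, whatever values are chosen on filters.

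\begin{prop}\label{prop:obstruction}
Let $w=6$, let $|S|=8$, and let $W$ be a left-normed bracket of three letters, with label set $D$.
Suppose that $X:(\cH/I_3)^2(S)\to(\cH/I_3)^3(D\sqcup S)$ is additive and commutes with permutations of $S$.
Suppose also that there are integers $\alpha,\beta,\gamma$ with
\[
X(VV')=\alpha\,WVV'+\beta\,VWV'+\gamma\,VV'W
\]
for all wheels $V,V'$ of size $4$ whose labels partition $S$.
Then $\beta$ is even.
\end{prop}

\begin{proof}
Write $S=K\sqcup L$ with $K=\{1,2,3,4\}$, and let $\sigma=(1\,3)(2\,4)$.
Put $U=12-21$, $U'=34-43$ and $V=\{U,U'\}$.
Let $V'$ be a left-normed bracket of the letters of $L$.
By (R2),
\begin{equation}\label{eq:norm}
VV'+V'V=(1-\sigma)F(U,U',V').
\end{equation}
We construct a $\sigma$-invariant functional modulo $2$.
With these coefficients the twist of Lemma \ref{lem:twist} is trivial.

On $\cH^1(K)=\Lie(K)$, let $\phi$ be the sum of the coefficients of the words $1234$, $1324$ and $1342$.
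Then $\phi(V)=1$.
The functional $\phi+\phi\sigma$ sums the coefficients of all six shuffles of $12$ with $34$.
It vanishes on Lie elements because they are primitive, so $\phi\sigma=\phi$ modulo $2$.

The group $\cH^2(D\sqcup L)$ consists of cycles, since there is no block of size $7$.
Let $\psi$ be the coefficient of $\blk{u}\blk{u'}$, where $u$ and $u'$ are words with coefficient $1$ in $W$ and $V'$, respectively.
Then $\psi(WV')=1$ and $\psi(V'W)=0$.
Extend $\phi$ and $\psi$ by zero to the other values of $r$.
Both vanish on $I_3$: this ideal does not meet $\cH^1(K)$, and in $\cH^2(D\sqcup L)$ it is spanned by products of two wheels, one of size at most $2$.

Forgetting disks gives a map $\conf(D\sqcup S,6)\to\conf(K,6)\times\conf(D\sqcup L,6)$.
Let $\Delta$ be the induced map on homology modulo $2$.
Forgetting commutes with concatenation, so $\Delta$ can be computed factor by factor.
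A wheel whose labels lie on one side is sent to itself on that side.
Any other wheel is sent to zero, since its degree exceeds the top homological degree of the target.
Therefore $\lambda=(\phi\otimes\psi)\Delta$ vanishes on $I_3$, and it is $\sigma$-invariant.

On a product of $V$, $V'$ and $W$ in any order, $\lambda$ equals $1$ exactly when $W$ precedes $V'$.
Apply $\lambda X$ to \eqref{eq:norm}.
The left side gives $2\alpha+\beta$, and the right side gives $0$ modulo $2$.
\end{proof}

\end{document}
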